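\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\title{Existence of solutions with a prescribed number of nodal domains for a Schr\"odinger-Poisson system in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Schr\"odinger-Poisson system with nonlinearity $|u|^{p-2}u$ has solutions with exactly $k$ nodal domains in every smooth bounded domain $\Omega\subset\R^3$. This holds for every $p>3$, including critical and supercritical exponents, for all large $k$, and for all large couplings outside a set of finite measure. When $p$ is close to $3$, almost every coupling is admissible for all large $k$.
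\end{abstract}

\section{Introduction}

The subject of this paper is the nodal structure of the standing waves of
$$
\left\{\begin{array}{ll}
i\partial_t\psi=-\Delta\psi+\lambda\phi\psi-|\psi|^{p-2}\psi&\mbox{in }\Omega,\\
-\Delta\phi=|\psi|^2&\mbox{in }\Omega,\\
\psi=\phi=0&\mbox{on }\partial\Omega,
\end{array}\right.\eqno{(NSP)}
$$
where $\Omega\subset\R^3$ is a bounded domain of class $C^\infty$ and $\lambda>0$. The first equation governs the wave function of a charged particle. The second says that the potential is produced by the particle's own charge inside a grounded conductor; see Benci \& Fortunato \cite{BF} and Ruiz \cite{R}.

A wave $\psi=e^{i\omega t}u(x)$ with real $u$ solves $(NSP)$ when
$$
\left\{\begin{array}{ll}
-\Delta u+\omega u+\lambda\phi u=f(u)&\mbox{in }\Omega,\\
-\Delta\phi=u^2&\mbox{in }\Omega,\\
u=\phi=0&\mbox{on }\partial\Omega,
\end{array}\right.\eqno{(SP_\omega)}
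$$
with $f(u)=|u|^{p-2}u$. We write $(SP)$ for the case $\omega=0$. The second equation determines $\phi$ from $u$, so the system is a single nonlocal equation. By scaling, $(SP)$ with coupling $1$ in $R\Omega$ is equivalent to $(SP)$ with coupling $R^{4(p-3)/(p-2)}$ in $\Omega$.

Positive solutions in bounded domains were studied by Ruiz \& Siciliano \cite{RS} and Siciliano \cite{S}. Solutions with any prescribed number of nodal domains were found by Ianni \cite{I} and Kim \& Seok \cite{KS}, among radial functions in balls or in $\R^3$. Alves \& Souto \cite{AS} removed the symmetry in the case of two nodal domains: for a class of nonlinearities containing the powers $4<p<6$, system $(SP)$ has a least energy nodal solution in every smooth bounded domain, and it has exactly two nodal domains. Further nodal solutions in $\R^3$ are due to Wang \& Zhou \cite{WZ} and Liu, Wang \& Zhang \cite{LWZ}; the latter obtain infinitely many, without counting their nodal domains. To our knowledge, no result prescribes three or more nodal domains in an arbitrary domain.

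Our main result is the following.

\begin{theorem}\label{T1}
There is an absolute constant $N_0$ with the following property. Let $p>3$ and let $\Omega\subset\R^3$ be a smooth bounded domain. Then there are $k_0\in\mathbb N$ and sets $\mathcal E_k\subset(0,\infty)$ of Lebesgue measure at most $k^{-2}$ such that, if
$$
k\ge k_0,\qquad \lambda\ge k^{N_0(p-3)-1},\qquad\lambda\notin\mathcal E_k,
$$
system $(SP)$ has a classical solution for which $u$ has exactly $k$ nodal domains. Its nodal set in $\Omega$ consists of $k-1$ disjoint normal graphs over one component of $\partial\Omega$.
\end{theorem}

For $p$ close to $3$ the lower bound on $\lambda$ tends to zero as $k\to\infty$. The Borel-Cantelli lemma then gives a statement about one fixed equation in one fixed domain.

\begin{corollary}\label{C1}
Let $3<p<3+1/N_0$ and let $\Omega\subset\R^3$ be any smooth bounded domain. For almost every $\lambda>0$, system $(SP)$ has a solution with exactly $k$ nodal domains for every sufficiently large $k$.
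\end{corollary}

If the frequency is left free, every number of nodal domains occurs.

\begin{theorem}\label{T2}
Let $p>3$, $n\ge1$, and let $\Omega\subset\R^3$ be a smooth bounded domain. For every $\lambda>0$ outside a set of finite measure there is $\omega>0$ such that $(SP_\omega)$ has a classical solution with exactly $n$ nodal domains.
\end{theorem}

Theorems \ref{T1} and \ref{T2} impose no upper bound on $p$. We do not compute $k_0$ or $N_0$, and we do not know what happens for the excluded couplings.

The solutions consist of layers of alternating sign which the electrostatic force presses against the boundary. Positive radial solutions of a singularly perturbed version of the system, concentrating near the boundary of a ball, were found by D'Aprile \& Wei \cite{DW1}; see also \cite{DW2}. Without symmetry a layer has many tangential modes, and they produce resonances. We avoid these by the method of Malchiodi \& Montenegro \cite{MM1,MM2}, which combines approximate solutions of high order with a formula for the motion of the small eigenvalues.

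That method does not apply directly. The nonlocal term makes the linearized operator non-monotone in the tangential frequency, and the relative motions of the layers give about $k$ further small eigenvalues. The main new step is to prove that at every low tangential frequency the linearized operator has exactly $k$ negative directions and a spectral gap of order $k^{-2}$. The negative directions come from the dilations of the equation, and this is where $p>3$ is decisive. The positive ones come from a Hardy type inequality along the chain of layers.

It is useful to compare with the local problem
$$
-\Delta u=f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega.\eqno{(P_1)}
$$
In general domains, variational methods give two nodal domains (Castro, Cossio \& Neuberger \cite{CCN}, Bartsch, Weth \& Willem \cite{BWW}) or upper bounds on their number (Bartsch \& Weth \cite{BW}). For $p>6$, Pohozaev's identity \cite{P} excludes nontrivial classical solutions of $(P_1)$ in star-shaped domains. The boundary term in the corresponding identity for $(SP)$ involves $(\partial_\nu u)^2-\frac\lambda2(\partial_\nu\phi)^2$, and for our solutions these two terms cancel at leading order.

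Section 2 studies the layer profile on the half-line. Section 3 constructs approximate solutions and estimates the linearized operator. The theorems are proved in Section 4.

\section{Estimates on the half-line}

Let $F(s)=|s|^p/p$ and $\alpha=2/(p-2)$. Since $p>3$, we have $f\in C^2$ and $\alpha<2$. The positive constants $c,C$ depend only on $p$, and $a\asymp b$ means $cb\le a\le Cb$. The integer $k$ is large, and $o(1)$ tends to zero as $k\to\infty$, uniformly in all other variables. The profile solves
\begin{equation}\label{ode}
\begin{gathered}
U''=VU-f(U),\qquad V''=-\delta U^2\qquad(t>0),\\
U(0)=V(0)=0,\qquad U(\infty)=0,\qquad V(\infty)=1.
\end{gathered}
\end{equation}
We put $E=\frac12U'^2-\frac12VU^2+F(U)$.

\begin{lemma}\label{L1}
For every large $k$ there are $\delta\asymp k^{-2}$ and a solution of (\ref{ode}) such that $U$ has exactly $k$ zeros $0=z_0<\dots<z_{k-1}$, all simple. Let $z_k=\infty$ and $I_j=(z_{j-1},z_j)$. Then $U$ has exactly one critical point $t_j$ in $I_j$, and:
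\begin{itemize}
\item[(i)] $V'=2\sqrt{\delta E}>0$, $E\le C$ and $V+E\ge c$;
\item[(ii)] $|U(t_j)|\ge c$ and $|U|+|U'|\le Ce^{-c|t-t_j|}$ on $I_j$, while $V$ and $E$ vary by at most $C\sqrt\delta$ on $I_j$;
\item[(iii)] $E(z_j)\asymp(k-j)^2\delta$ for $j<k$, the finite ends of $I_j$ are within $C\log\frac{2k}{k-j+1}$ of $t_j$, and $t_k\le Ck$;
\item[(iv)] $V\asymp\sqrt\delta\,t$ and $E\ge c\delta$ on $[0,t_k]$, and $U\asymp e^{-(t-t_k)}$ on $[t_k,\infty)$.
\end{itemize}
\end{lemma}

\pf Fix $\delta\in(0,1]$. The contraction principle, applied to
$$
U=e^{-t}+\int_t^\infty\sinh(\tau-t)\big((V-1)U-f(U)\big)d\tau,\qquad V=1-\delta\int_t^\infty(\tau-t)U^2d\tau,
$$
gives a solution for large $t$ that is continuous in $\delta$. Continue it to the left as long as $V>0$. There $V$ is increasing and concave, and $E'=-\frac12V'U^2$. Hence
\begin{equation}\label{sqE}
V'^2=4\delta E,\qquad \sqrt{E(t)}=\frac{\sqrt\delta}2\int_t^\infty U^2 .
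\end{equation}
Since $dE/dV=-U^2/2$ and $U^2\le C(1+E)$, the functions $E,U,U'$ are bounded by $C$. So $V$ vanishes transversally at some point $t_\delta$. The zeros of $U$ are simple because $E>0$.

On a nodal interval of $U$ in $(t_\delta,\infty)$,
$$
(\log|U|)''=-\frac{2E}{U^2}-\frac{p-2}p|U|^{p-2}.
$$
Let $a=|U(t_*)|$ be the maximum of $|U|$ on its closure. As long as $|U|\ge a/2$, the right side is at most $-ca^{p-2}$. By concavity,
\begin{equation}\label{dec}
|U(t)|\le Ca\exp\big(-ca^{(p-2)/2}|t-t_*|\big).
\end{equation}
Since $V'\le C\sqrt\delta(|U'|+|U|^{p/2})$, it follows that $V$, and hence $E$, varies by at most $C\sqrt\delta$ on the interval.

At an interior maximum, $F(a)=E+\frac12Va^2$. Therefore, for small $\delta$, the set $\{V\ge\frac12\}$ contains at least $c\delta^{-1/2}$ nodal intervals, and on each of them $a\ge c$ and $\int U^2\ge c$. By (\ref{sqE}), $E\ge c$ on $\{V\le\frac12\}$. Thus $V+E\ge c$ everywhere, and $a\ge c$ on every complete nodal interval.

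The number $n(\delta)$ of zeros in $(t_\delta,\infty)$ is finite and lower semicontinuous, and it tends to infinity as $\delta\to0$. It is locally constant unless $U(t_\delta)=0$, in which case it can increase by at most one. Take the infimum of all $\delta$ with $n(\delta)\le k-1$. At this value $n(\delta)=k-1$ and $U(t_\delta)=0$, and the value tends to zero as $k\to\infty$. Translate so that $t_\delta=0$.

Now (i) is proved, and (ii) follows from (\ref{dec}) and $|U''|\le C|U|$. By (\ref{sqE}), $E(z_j)\asymp(k-j)^2\delta$. The case $j=0$ gives $\delta\asymp k^{-2}$. The bounds on the lengths follow from (ii) and $|U'(z_j)|=\sqrt{2E(z_j)}$, and their sum is $O(k)$. Finally, (iv) follows from the concavity of $V$, from (\ref{sqE}), and from $U''=(1+O(e^{-c(t-t_k)}))U$ on $[t_k,\infty)$. \qed

Let $m_j=\int_{I_j}U^2$, so that $m_j\asymp1$. Put $\ell_j=|I_j|$ for $j<k$, $\ell_k=\log k$, and $\rho_j=m_j/\ell_j$.

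The pairs $(V,E)$ stay in a compact set $\mathcal K=\{0\le\nu\le1,\ 0\le e\le C,\ \nu+e\ge c\}$. For $(\nu,e)\in\mathcal K$, let $Y$ be the even solution of
$$
Y''=\nu Y-f(Y),\qquad \tfrac12Y'^2-\tfrac12\nu Y^2+F(Y)=e,\qquad Y(0)>0.
$$
Let $I=(-\ell/2,\ell/2)$ be its central interval of positivity; $\ell=\infty$ exactly when $e=0$. Put $m=\int_IY^2$ and $\rho=m/\ell$. The function $\rho(\nu,e)$ is continuous on $\mathcal K$, vanishes for $e=0$, and is $C^1$ for $e>0$.

We shall often use the following consequence of Lemma \ref{L1}(ii). If $k\to\infty$ and $(V,E)(t_j)\to(\nu,e)$, then $I_j-t_j\to I$ and $|U(t_j+\cdot)|\to Y$ in $C^1_{loc}(I)$, with uniform exponential decay. In particular $\rho_j=\rho(V,E)+o(1)$ on $I_j$.

Hereafter $J=\lceil k^{1/4}\rceil$, so that $z_J\asymp J$, and
$$
Z=(Z_1,Z_2)=(tU'+\alpha U,\ tV'+2V).
$$
We have $2V\le Z_2\le3V$ and $|Z_2'|\le C\sqrt\delta$. For $J<j<k$, both $t$ and $Z_2$ are therefore constant on $I_j$ up to a factor $1+o(1)$.

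\begin{lemma}\label{L2}
Let $A_j$ and $P_j$ be the averages of $U'^2$ and $|U|^p$ over $I_j$. For $J<j<k$,
$$
t_j^2\Big(A_j+\frac{4A_j^2}{(p-2)P_j}\Big)\le\Big(\frac{p-1}p+o(1)\Big)\frac{Z_2(t_j)^2}{2\delta}.
$$
\end{lemma}

\pf The equation and the first integral of $Y$ give the corresponding averages
$$
A=\frac{2pe+(p-2)\nu\rho}{p+2},\qquad P=\frac{2p(e+\nu\rho)}{p+2}.
$$
Using $\frac{(a+b)^2}{a'+b'}\le\frac{a^2}{a'}+\frac{b^2}{b'}$, we obtain
\begin{equation}\label{AP}
A+\frac{4A^2}{(p-2)P}\le\frac{2p}{p-2}\,e+\frac{p-2}p\,\nu\rho .
\end{equation}

Next, $\rho$ increases with $e$. Indeed, let $a=Y(0)$ and $\tau=\frac p2\nu a^{2-p}$. Then $\rho/a^2$ is the mean of $s^2$ for a density on $(0,1)$ proportional to
$$
(1-s^2)^{-1/2}(R(s)-\tau)^{-1/2},\qquad R(s)=\frac{1-s^p}{1-s^2}.
$$
When $e$ increases, $a$ increases and $\tau$ decreases. Since $R$ is increasing, this multiplies the density by an increasing function of $s$, and so raises the mean.

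Put $\bar\rho(t)=\rho(V(t),E(t))$. By scaling, $\bar\rho/V^\alpha=\rho(1,EV^{-p/(p-2)})$, which decreases with $t$. Since $V$ is concave, $\bar\rho(t)\ge(t/t_j)^\alpha\bar\rho(t_j)$ for $t\le t_j$. All the intervals $I_i$ with $i\le j$ have length $o(t_j)$. Hence
$$
V(t_j)\ge\delta\int_0^{t_j}tU^2=\delta\int_0^{t_j}t\bar\rho+o(\delta t_j^2)\ge\frac{\delta t_j^2\bar\rho(t_j)}{2+\alpha}-o(V(t_j)).
$$
Insert this in (\ref{AP}), and use $E=V'^2/4\delta$ and $\delta t_j^2\asymp V(t_j)^2$. At $t=t_j$ we find
$$
\delta t^2\Big(A_j+\frac{4A_j^2}{(p-2)P_j}\Big)\le\frac32(tV')^2+\Big(\frac{2(p-1)}p+o(1)\Big)V^2 .
$$
Since $tV'\le V$, we have $\frac12Z_2^2\ge\frac52(tV')^2+2V^2$. As $\frac{p-1}p>\frac35$, the lemma follows. \qed

The linearized system at squared tangential frequency $s\ge0$ has the quadratic form
$$
\mathcal Q_s(v,\psi)=\int_0^\infty\Big(v'^2+(s+V-f'(U))v^2+2Uv\psi-\frac{\psi'^2+s\psi^2}{2\delta}\Big).
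$$
Here $v\in H_0^1(0,\infty)$, $\psi(0)=0$ and $\psi'\in L^2$; we also require $\psi\in L^2$ if $s>0$. Let
$$
q_s(v)=\max_\psi\mathcal Q_s(v,\psi),\qquad s_k=k^{-2/3}.
$$
The maximizer $\psi_v$ solves $-\psi''+s\psi=2\delta Uv$. We use the same letters for the associated bilinear forms.

\begin{lemma}\label{L3}
For $0\le s\le s_k$, there is a subspace of dimension at least $k$ on which $q_s(v)\le-c\delta\|v\|_{H^1}^2$.
\end{lemma}

\pf Let $g$ equal a constant $g_j$ on each $I_j$. Let $h$ be continuous, constant on $(0,z_J)$ and on $I_k$, and affine on the remaining $I_j$. Put
$$
v=hZ_1+gU,\qquad\eta=\psi_v-hZ_2 .
$$
The function $h$ has $k-J$ parameters. We impose the $k-J$ linear conditions $\eta(z_j)=0$, $J\le j<k$. This leaves a space of pairs $(g,h)$ of dimension at least $k$. Let
$$
S=\sum_jg_j^2+\int U^2Z_2h^2+\int t^2h'^2+\frac1\delta\int\eta'^2 .
$$
By Lemma \ref{L1}, $\|v\|_{H^1}^2\le Ck^2S$. It suffices to prove $q_s(v)\le-cS$, which also shows that $(g,h)\mapsto v$ is injective.

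From (\ref{ode}),
$$
-Z_1''+(V-f'(U))Z_1+UZ_2=0,\qquad UZ_1+\frac{Z_2''}{2\delta}=-(2-\alpha)U^2 .
$$
Integration by parts therefore gives
\begin{align*}
\mathcal Q_0(v,\psi_v)={}&-(2-\alpha)\int U^2Z_2h^2-\frac1{2\delta}\int\eta'^2\\
&+\int\Big[h'^2\Big(Z_1^2-\frac{Z_2^2}{2\delta}\Big)+2gh'(Z_1U'-Z_1'U)-(p-2)g^2|U|^p\Big]\\
&+2\int\eta\Big[(g-(2-\alpha)h)U^2+\frac{h'Z_2'}\delta\Big].
\end{align*}
For $J<j<k$ we have $\int_{I_j}Z_1^2=(1+o(1))t_j^2\ell_jA_j$ and
$$
\int_{I_j}(Z_1U'-Z_1'U)=2\int_{I_j}tU'^2=(2+o(1))t_j\ell_jA_j .
$$
By Lemma \ref{L2}, the second line is at most $-c(\sum g_j^2+\int t^2h'^2)$.

To bound the third line, put $b=t_k+J$. Poincar\'e's inequality between the zeros of $\eta$ gives
\begin{equation}\label{poi}
\int_0^b\eta^2+\int_0^\infty U^2\eta^2\le C\delta J^2S,\qquad\int_{z_J}^{z_{k-1}}\eta^2\le C\delta(\log k)^2S .
\end{equation}
Also $\sqrt\delta J\int U^2h^2\le CS$ and $J^2\int h'^2\le CS$. So the third line is at most $C\big((\sqrt\delta J)^{1/2}+J^{-1}\log k\big)S=o(S)$. Thus $\mathcal Q_0(v,\psi_v)\le-cS$.

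For the term containing $s$, we claim that for some $\theta=\theta(p)<1$,
\begin{equation}\label{sterm}
\int_0^\infty(hZ_1)^2\le\frac\theta{2\delta}\int_0^b(hZ_2)^2+C(\log k)^2S .
\end{equation}
On $I_j$ with $J<j<k$, this follows from Lemma \ref{L2} and $|h-h(t_j)|\le C|h'|\log k$. On $(0,z_J)$, where $h$ is constant, we have $U'^2\le3E$. Hence $Z_1^2\le6Et^2+C$ there, whereas $Z_2^2/2\delta\ge18Et^2$. On $I_k$, where $h$ is again constant, $\int Z_1^2\le Ck^2$, whereas $\int_{z_{k-1}}^bZ_2^2/2\delta\ge cJk^2$. This proves the claim.

If $s>0$, (\ref{poi}) and (\ref{sterm}) give $\int v^2-\frac1{2\delta}\int\psi_v^2\le CJ^2S$. Since $s_kJ^2\to0$, we conclude that $q_s(v)\le-cS$. \qed

\begin{lemma}\label{L4}
There is a closed subspace of $H_0^1(0,\infty)$ of codimension at most $k$ on which $q_s(v)\ge c\delta\|v\|^2_{H^1}$ for every $s\ge0$.
\end{lemma}

\pf We impose one linear condition on each $v|_{I_j}$. Norms without index are $H^1$ norms on the interval under consideration. The bracket $[\,\cdot\,]$ denotes the value at the right end minus the value at the left end; values at infinity are omitted.

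\medskip\noindent{\it Step 1: reduction to one interval.} Let $D_j(v)=\int_{I_j}(v'^2+(V-f'(U))v^2)$. On $I_j$ write
$$
v=\delta^{-1/2}\sigma U'+w,\qquad\sigma\in\R,\qquad\int_{I_j}U'w=0 .
$$
Since $U''$ vanishes at the ends, differentiating (\ref{ode}) gives
$$
D_j(U',w)=-\int_{I_j}V'Uw,\qquad D_j(U')=-\frac\delta2\int_{I_j}U^4 .
$$
Test the maximum defining $q_s$ with the function given on $I_j$ by
$$
\psi(t)=-\sqrt\delta\,\sigma\int_{z_{j-1}}^t\big(U^2-\rho_j{\bf 1}_{(z_{j-1},z_{j-1}+\ell_j)}\big).
$$
It vanishes at the ends of $I_j$, and
$$
\int_{I_j}\Big(2Uv\psi-\frac{\psi'^2}{2\delta}\Big)=\frac{\sigma^2}2\Big(\int_{I_j}U^4-m_j\rho_j\Big)+O(\sqrt\delta|\sigma|\|w\|).
$$
Also $\frac1{2\delta}\int_{I_j}\psi^2\le C\sigma^2\log k\le\int_{I_j}v^2$. So the terms containing $s$ can be dropped.

Let $\gamma(\nu)=\kappa e^{-\Lambda\nu}$. The constants $\Lambda$, $\kappa$, $e_*$ will be chosen in this order, depending only on $p$. Call $I_j$ {\it dense} if $E(t_j)\ge e_*$, and {\it sparse} otherwise. On $\overline{I_j}$ put
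$$
G=\gamma(V)+\tfrac12\rho(V,E)\ \mbox{ if $I_j$ is dense},\qquad G=\gamma(V)\ \mbox{ if $I_j$ is sparse}.
$$
The dense intervals come first, so the only jump of $G$ is downward. As $v(0)=0$, this gives $\sum_j[V'G(v/U')^2]\ge0$. Subtracting this sum, we obtain
\begin{equation}\label{red}
q_s(v)\ge\sum_j\big(R_j(\sigma,w)-C\sqrt\delta|\sigma|\|w\|\big),
\end{equation}
where
\begin{gather*}
R_j=D_j(w)-\big[G\sqrt{\delta/E}\,w^2\big]-2\sigma\Gamma_j(w)+b_j\sigma^2,\\
\Gamma_j(w)=\int_{I_j}2\sqrt E\,Uw+\Big[\frac{2\sqrt E\,Gw}{U'}\Big],\qquad b_j=-\frac{m_j\rho_j}2-\frac{[V'G]}\delta .
\end{gather*}
At the ends, $2\sqrt E/|U'|=\sqrt2$ and $\delta/E\le C$. It suffices to show that $R_j\ge c(\sigma^2+\|w\|^2)$ on a hyperplane.

\medskip\noindent{\it Step 2: the limit forms.} For $(\nu,e)\in\mathcal K$, let $D(w)=\int_I(w'^2+(\nu-f'(Y))w^2)$ on $H^1(I)$. The function $Y'$ is a Neumann eigenfunction with eigenvalue $0$, and it has exactly one zero. By Sturm's theorem, the restriction of $D$ to $\{\int Y'w=0\}$ is nondegenerate and has index one.

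When $e$ is near zero, the potential is bounded below by a positive constant outside a fixed compact set. So the low eigenvalues are continuous on all of $\mathcal K$, and the inverse of this restriction is uniformly bounded. By the same convergence, $D_j(w)\ge c_1\|w\|^2$ on a hyperplane of $\{\int U'w=0\}$, with $c_1=c_1(p)>0$.

For functionals $\Gamma,\Gamma'$ on $\{\int Y'w=0\}$, write $D^{-1}(\Gamma,\Gamma')=\Gamma'(y)$, where $D(y,\cdot)=\Gamma$.

Let $e>0$, and let a dot denote $\partial_\nu-\frac\rho2\partial_e$. Since $V''=-\delta U^2$ and $E'=-\frac12V'U^2$, along dense intervals the forms $R_j$ converge, up to the sign of $w$, to $D(w)-2\sigma\Gamma(w)+b\sigma^2$, where
\begin{gather*}
\Gamma=\Gamma_0+\gamma\Gamma_1,\qquad b=-2e\ell\dot\rho+\gamma(m+4e\ell\Lambda),\\
\Gamma_0(w)=2\sqrt e\Big(\int_IYw+\frac\rho2\Big[\frac w{Y'}\Big]\Big),\qquad\Gamma_1(w)=2\sqrt e\Big[\frac w{Y'}\Big].
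\end{gather*}
The even function $y=-\dot Y$ solves $-y''+(\nu-f'(Y))y=Y$. Differentiating the first integral gives $Y'y'=\rho/2$ at the ends. Thus $D(2\sqrt e\,y,\cdot)=\Gamma_0$. Moreover $\int Yy=-\dot m/2$ and $[y/Y']=\dot\ell$. Hence
$$
D^{-1}(\Gamma_0,\Gamma_0)=4e\Big(-\frac{\dot m}2+\frac{\rho\dot\ell}2\Big)=-2e\ell\dot\rho ,
$$
which cancels the first term of $b$. Since $\|\Gamma_0\|\le C(\sqrt e+\rho)$ and $\|\Gamma_1\|\le C$,
$$
b-D^{-1}(\Gamma,\Gamma)\ge\gamma\big(m+4e\ell\Lambda-C(\sqrt e+\rho)-C\kappa\big).
$$
We have $m\ge c$ and $\ell\ge c$, and $\sqrt e+\rho\to0$ uniformly as $e\to0$. So for $\Lambda$ large and $\kappa$ small, the right side is positive for all $e>0$. The limit form is then nondegenerate and has index one. By compactness, for any fixed $e_*>0$ and all large $k$, the required inequality holds on every dense interval.

\medskip\noindent{\it Step 3: sparse intervals.} Put $\gamma_j=\gamma(V(t_j))$, which lies in $[\kappa e^{-\Lambda},\kappa]$. Since $\gamma$ is decreasing, $-[V'\gamma(V)]/\delta\ge\int_{I_j}\gamma(V)U^2\ge c\gamma_j$. On the hyperplane where $D_j(w)\ge c_1\|w\|^2$,
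$$
R_j\ge(c_1-C\kappa)\|w\|^2-C\big(\sqrt{e_*}+\gamma_j\big)|\sigma|\|w\|+(c\gamma_j-C\rho_j)\sigma^2 .
$$
Here $c,C$ do not depend on $\kappa$ or $e_*$. Decrease $\kappa$ if necessary, and then choose $e_*$ so small that $\sqrt{e_*}$ and $\rho_j$ are much smaller than $\kappa e^{-\Lambda}$. The right side is then uniformly positive definite.

Finally, $\delta\|v\|^2\le C(\sigma^2+\|w\|^2)$ on each $I_j$, so (\ref{red}) gives the lemma. \qed

Lemmas \ref{L3} and \ref{L4} and the min-max principle give the spectral gap.

\begin{corollary}\label{gap}
For $0\le s\le s_k$ and $v\in H_0^1(0,\infty)$,
$$
\|v\|_{H^1}\le C\delta^{-1}\sup\{q_s(v,\varphi):\|\varphi\|_{H^1}\le1\}.
$$
\end{corollary}

\section{Estimates in the domain}

Constants may now depend on $\Omega$ as well. Let $\Omega_\ep=\ep^{-1}\Omega$ and consider
\begin{equation}\label{S}
-\Delta u+\Phi u=f(u),\quad-\Delta\Phi=\delta u^2\ \mbox{ in }\Omega_\ep,\qquad u=\Phi=0\ \mbox{ on }\partial\Omega_\ep .
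\end{equation}
If $(u,\Phi)$ solves (\ref{S}), then $\big(\ep^{-\alpha}u(\cdot/\ep),\ \lambda^{-1}\ep^{-2}\Phi(\cdot/\ep)\big)$ solves $(SP)$ with
\begin{equation}\label{lam}
\lambda=\delta\,\ep^{-4(p-3)/(p-2)} .
\end{equation}
We assume $0<\ep\le k^{-N}$ and put $r=\ep^{-2/N}\ge k^2$. The letter $d$ stands for finitely many exponents that do not depend on $p$, $\Omega$, $k$ or $N$. We fix the absolute constant $N$ so large that $r^d\le\ep^{-1/100}$ for each of them. Taking $k$ large makes $\ep$ as small as needed.

Fix a component $\Sigma$ of $\partial\Omega$. Near $\ep^{-1}\Sigma$ use coordinates $(x,y)$, where $x$ is the distance to $\ep^{-1}\Sigma$ and $y\in\Sigma$. The metric is $dx^2+\ep^{-2}\mathfrak g_{\ep x}$, for a smooth family of metrics on $\Sigma$, and
$$
\Delta=\partial_x^2+\ep H(\ep x,y)\partial_x+\ep^2\Delta_{\mathfrak g_{\ep x}}
$$
with $H$ smooth. We write $\nabla_T$ for the tangential gradient, and $\{x\ge a\}$ for the whole complement of the collar $\{x<a\}$.

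\begin{lemma}\label{L5}
There are bounded functions $\tilde u,\tilde\Phi\in C^2(\overline{\Omega_\ep})$, vanishing on $\partial\Omega_\ep$ and depending on $\ep$ in a $C^1$ way, such that:
\begin{itemize}
\item[(i)] $|-\Delta\tilde u+\tilde\Phi\tilde u-f(\tilde u)|+|\Delta\tilde\Phi+\delta\tilde u^2|\le C\ep^{32}$;
\item[(ii)] for $x\le6r$, with $\partial_\ep$ taken at fixed $(x,y)$,
$$
|\tilde u-U(x)|+|\partial_x\tilde u-U'(x)|+|\tilde\Phi-V(x)|+|\ep\partial_\ep\tilde u|+|\ep\partial_\ep\tilde\Phi|\le C\ep r^d;
$$
\item[(iii)] $\tilde u\ge0$ for $x\ge t_k$, and $\tilde u\le e^{-r/4}$ for $x\ge r/2$;
\item[(iv)] for $x\ge2r$, $\tilde u=0$ and $\tilde\Phi=B(\ep\,\cdot)$, where $B\ge0$ is harmonic in $\Omega$ and $|B|+|\ep\partial_\ep B|\le C$.
\end{itemize}
\end{lemma}

\pf Since $f$ need not be smooth at $0$, we straighten the nodal surfaces. For $1\le j<k$ choose smooth functions $\beta_j$ with $\beta_j(z_j)=1$, supported in disjoint small intervals around the $z_j$, and with uniformly bounded derivatives. Introduce $t$ by
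$$
x=t+\sum_{i=1}^{32}\ep^i\tau_i(t,y),\qquad\tau_i=\sum_j\tau_{ij}(y)\beta_j(t).
$$
We look for
$$
\tilde u=U(t)+\sum_{i=1}^{32}\ep^iU_i(t,y),\qquad\tilde\Phi=B(\ep\,\cdot)+V(t)-1+\sum_{i=1}^{32}\ep^iW_i(t,y),
$$
with $U_i(z_j,y)=0$ for $0\le j<k$. Here $B=\sum_{i=0}^{32}\ep^iB_i$, each $B_i$ is harmonic in $\Omega$ and vanishes on $\partial\Omega\setminus\Sigma$, and $B_0=1$ on $\Sigma$.

Let $\varpi(t)=\min\{1,e^{-(t-t_k)}\}$. Call $R(t,y)$ {\it tame} if it is continuous in $t$, smooth in $y$, and
$$
|\nabla_y^nR|\le C_n(k+t)^d\varpi(t)\qquad\mbox{for all }n.
$$
We construct the coefficients so that $U_i$, $W_i$ and their first two $t$-derivatives are tame, and all derivatives of $\tau_{ij}$ and $B_i$ are $O(k^d)$.

By Lemma \ref{L1}(iv), $|U|\ge ck^{-1}\min\{1,{\rm dist}(t,\{z_j\})\}\varpi$. Hence $U_i/U$ and its $y$-derivatives are bounded by powers of $k+t$. We may therefore expand
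$$
f(\tilde u)=f(U)\Big(1+\sum\ep^iU_i/U\Big)^{p-1}
$$
in powers of $\ep$, with tame coefficients. Expand also the Laplacian, written in the variables $(t,y)$, and the function $B(\ep\,\cdot)$. The latter is harmonic, so it occurs only multiplied by $\tilde u$.

At order zero we obtain (\ref{ode}). At order $i$, the functions
$$
v=U_i-\tau_iU',\qquad\psi=W_i-\tau_iV'+B_i|_\Sigma
$$
must satisfy
\begin{gather*}
-v''+(V-f'(U))v+U\psi=R_1,\qquad-\psi''-2\delta Uv=R_2,\\
v(0)=\psi(0)=0,\qquad v(\infty)=\psi'(\infty)=0,
\end{gather*}
where $R_1,R_2$ are tame and depend only on lower orders.

Eliminate $\psi$ and apply Corollary \ref{gap} with $s=0$. There is a unique solution, and $v,\psi$ are bounded by a power of $k$. For $t\ge t_k$ we then have $-v''+v=O((k+t)^d\varpi)$, because $V-1-f'(U)=O(\varpi)$. It follows that $v$, $\psi-\psi(\infty)$ and their first two $t$-derivatives satisfy the tame bound. Derivatives in $y$ solve the same linear problem, so they satisfy it too. Now set
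$$
\tau_{ij}=-\frac{v(z_j)}{U'(z_j)},\qquad B_i|_\Sigma=\psi(\infty),
$$
and recover $U_i$ and $W_i$. Since $|U'(z_j)|\ge c/k$, the induction closes.

Finally, multiply $\tilde u$ and $\tilde\Phi-B(\ep\,\cdot)$ by $\chi(x/r)$, where $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Since $t_k\le Ck=o(r)$, this causes an error $O(e^{-r/2})$. The Taylor remainders are $O(\ep^{33}r^d)$, which proves (i). The other properties follow from the formulas. In particular $B\ge0$ because $B=1+o(1)$ on $\Sigma$. \qed

Let $\mathcal G$ be the inverse of the Dirichlet operator $-\Delta$ on $\Omega_\ep$. Its norm on $L^2$ and on $L^\infty$ is $O(\ep^{-2})$. The linearized operator
$$
Lv=-\Delta v+(\tilde\Phi-f'(\tilde u))v+2\delta\tilde u\,\mathcal G(\tilde uv)
$$
is self-adjoint with compact resolvent. Let $Q$ be its quadratic form. The nonlocal part of $Q$ is
\begin{equation}\label{N}
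\mathcal N(v)=\max_{\psi\in H_0^1}\int\Big(2\tilde uv\psi-\frac{|\nabla\psi|^2}{2\delta}\Big)=\int\tilde uv\psi_v=\frac1{2\delta}\int|\nabla\psi_v|^2,
\end{equation}
where now $\psi_v=2\delta\mathcal G(\tilde uv)$.

Define $Q^0$ and $\mathcal N^0$ in the same way on the cylinder $(0,\infty)\times\Sigma$, with metric $dx^2+\ep^{-2}\mathfrak g_0$ and with $(U,V)$ in place of $(\tilde u,\tilde\Phi)$. Expanding in eigenfunctions of $\Sigma$ gives $Q^0(v)=\sum_lq_{s(l)}(v_l)$, where the $s(l)$ are the eigenvalues of $-\ep^2\Delta_{\mathfrak g_0}$.

\begin{lemma}\label{L6}
If $v\in H_0^1(\Omega_\ep)$ is supported in $\{x\le3r\}$, then
$$
|Q(v)-Q^0(v)|+|\mathcal N(v)-\mathcal N^0(v)|\le\ep^{1/4}\|v\|_{H^1}^2 .
$$
\end{lemma}

\pf The local terms differ by $O(\ep r^d)\|v\|_{H^1}^2$. Put $T=\ep^{-1/2}$. Each of $\mathcal N$ and $\mathcal N^0$ lies between the two corresponding maxima on $\{x<T\}$ in which $\psi$ is, respectively, zero or free at $x=T$. By Poincar\'e's inequality in $x$, all these maxima are $O(r^2)\|v\|_2^2$. On $\{x<T\}$ the two metrics agree up to a factor $1+O(\ep^{1/2})$, and $\tilde u-U=O(\ep r^d)$ on the support of $v$.

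It remains to compare the two boundary conditions on the cylinder. At frequency $\xi=\sqrt{s(l)}$, their Green functions differ by
$$
\frac{2\sinh(\xi x)\sinh(\xi x')}{\xi\sinh(2\xi T)}\le\frac{Cxx'}T\qquad(x,x'\le3r),
$$
with the limiting expression for $\xi=0$. The total error is $O(\ep^{1/2}r^d)\|v\|_{H^1}^2$. \qed

\begin{lemma}\label{L7}
If $Lv=\mu v$, $\|v\|_2=1$ and $|\mu|\le\ep^3$, then
$$
\int_{x\ge r}(|\nabla v|^2+v^2)\le\ep^{10},\qquad\int_{x<r}|\nabla_Tv|^2\ge\frac34s_k,\qquad\mathcal N(v)\le\frac{C\delta}{s_k}.
$$
\end{lemma}

\pf Since $\mathcal N\ge0$, we have $\|v\|_{H^1}\le C$. Let $\zeta=0$ for $x\le r/2$, let $\zeta=e^{(x-r/2)/4}-1$ for $r/2\le x\le r$, and extend $\zeta$ as a constant to $\{x\ge r\}$. Testing with $\zeta^2v$ gives
$$
\int|\nabla(\zeta v)|^2+\int(\tilde\Phi-f'(\tilde u)-\mu)\zeta^2v^2=\int|\nabla\zeta|^2v^2-\int\zeta^2\tilde uv\psi_v .
$$
The last term is $O(\ep^{-2})$, because $\zeta^2|\tilde u|\le1$. On $\{r/2<x<r\}$ the coefficient in the second integral is at least $\frac14$, and $|\nabla\zeta|^2\le(\zeta^2+1)/8$. On $\{x\ge r\}$ that coefficient is at least $-2\ep^3$, and Poincar\'e's inequality absorbs it. Thus $\|\zeta v\|_{H^1}^2\le C\ep^{-4}$, which proves the first estimate.

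Let $\hat v=\chi(x/r)v$. Take a test function $\varphi$ on the cylinder and cut it off between $x=2r$ and $x=3r$. The part removed contributes an exponentially small amount to $Q^0(\hat v,\varphi)$, by the decay of $U$. The eigenvalue equation, the first estimate and the polarized form of Lemma \ref{L6} therefore give
$$
|Q^0(\hat v,\varphi)|\le C\ep^{1/4}\|\varphi\|_{H^1}.
$$
Write $\hat v=v^\flat+v^\sharp$, where $v^\flat$ contains the modes with $s(l)\le s_k$. By Corollary \ref{gap},
$$
\|v^\flat\|_{H^1}\le C\delta^{-1}\ep^{1/4}\le\ep^{1/5}.
$$
Hence $\|v^\sharp\|_2=1+o(1)$, and the second estimate follows. Moreover,
$$
\mathcal N^0(\hat v)=\mathcal N^0(v^\sharp)+\mathcal N^0(v^\flat)\le C\delta/s_k+Cr^2\ep^{2/5}.
$$
Since $\mathcal N(v)=\mathcal N(\hat v)+O(\ep^3)$, Lemma \ref{L6} gives the third estimate. \qed

Call $\ep\in(0,k^{-N}]$ {\it resonant} if $L$ has an eigenvalue in $[-\ep^9,\ep^9]$.

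\begin{lemma}\label{L8}
Under (\ref{lam}), the resonant values of $\ep$ correspond to a set $\mathcal E_k$ of couplings of measure at most $k^{-2}$.
\end{lemma}

\pf Let $\mu_1(\ep)\le\mu_2(\ep)\le\dots$ be the eigenvalues of $L$. Fix $\ep_0$ and the corresponding $r$. For $\ep$ near $\ep_0$, identify $\Omega_{\ep_0}$ with $\Omega_\ep$ by the map that preserves $y$ and sends
$$
x\longmapsto x\,(\ep_0/\ep)^{1-\chi(x/3r)}.
$$
This map preserves the coordinates on $\{x\le3r\}$, and it extends as the dilation to $\{x\ge6r\}$. We obtain a $C^1$ family of forms on a fixed space.

Let a dot now denote $\ep\partial_\ep$ at $\ep_0$. By the min-max principle each $\mu_l$ is locally Lipschitz. By first order perturbation theory \cite{K}, wherever it is differentiable,
$$
\dot\mu_l=\dot Q(v)-\mu_l\,(\|v\|_2^2)^{\textstyle\cdot}
$$
for some normalized eigenfunction $v$ associated with $\mu_l$.

Suppose $|\mu_l|\le\ep^3$. The derivatives of the metric and of the coefficients are bounded everywhere. On $\{x\le3r\}$, the logarithmic derivative of the volume element is $-2+O(\ep r)$, and the derivative of $|\nabla v|^2$ is $2|\nabla_Tv|^2+O(\ep r)|\nabla v|^2$. The local part of $Q(v)-\mu_l\|v\|_2^2$ equals $-\mathcal N(v)$. The derivative of the maximum (\ref{N}) is computed with $\psi=\psi_v$ fixed, so it is $O(\mathcal N(v)+\ep r^d)$. Lemmas \ref{L5} and \ref{L7} now give
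$$
\dot\mu_l\ge2\int_{x<r}|\nabla_Tv|^2-C\mathcal N(v)-C\ep r^d\ge\frac32s_k-\frac{C\delta}{s_k}-C\ep r^d\ge s_k,
$$
because $\delta/s_k^2\to0$.

Consider $\ep\in(a/2,a]$ with $a\le k^{-N}$. Each $\mu_l$ crosses $[-a^9,a^9]$ at most once, and it does so on a set of $d\ep/\ep$-measure at most $2a^9/s_k$. Comparison with the Dirichlet Laplacian gives $\mu_l\ge c\ep^2l^{2/3}-C$, so only $O(a^{-3})$ indices matter. The resonant set in $(a/2,a]$ thus has $d\ep/\ep$-measure $O(a^5)$.

The exponent $4(p-3)/(p-2)$ in (\ref{lam}) is less than $4$, so the corresponding couplings have measure $O(\delta a)$. Summing over $a=2^{-i}k^{-N}$, $i\ge0$, proves the lemma. \qed

\section{Existence of solutions with a prescribed number of nodal domains}

\noindent{\bf Proof of Theorem \ref{T1}:} Put $N_0=4N$. Let $k$ be large, $\lambda\ge k^{N_0(p-3)-1}$ and $\lambda\notin\mathcal E_k$. Since $\delta\le1/k$, the number $\ep$ defined by (\ref{lam}) satisfies $\ep\le k^{-N}$. It is not resonant.

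If $Lv=h$, then
$$
\|v\|_2\le\ep^{-9}\|h\|_2\le C\ep^{-21/2}\|h\|_\infty,\qquad\|\Delta v\|_2\le C\ep^{-2}\|v\|_2+\|h\|_2 .
$$
The domains $\Omega_\ep$ are uniformly smooth, so elliptic estimates and the embedding $H^2\subset L^\infty$ give
$$
\|L^{-1}h\|_\infty\le C\ep^{-13}\|h\|_\infty .
$$
The pair $u=\tilde u+v$, $\Phi=\delta\mathcal G(u^2)$ solves (\ref{S}) exactly when $Lv=-\mathcal R(v)$, where
\begin{align*}
\mathcal R(v)={}&\big(-\Delta\tilde u+\tilde\Phi\tilde u-f(\tilde u)\big)+\big(\delta\mathcal G(\tilde u^2)-\tilde\Phi\big)(\tilde u+v)\\
&+2\delta\mathcal G(\tilde uv)v+\delta\mathcal G(v^2)(\tilde u+v)-\big(f(\tilde u+v)-f(\tilde u)-f'(\tilde u)v\big).
\end{align*}
By Lemma \ref{L5}(i), $\|\mathcal R(0)\|_\infty\le C\ep^{30}$. On the ball $\|v\|_\infty\le\ep^{16}$, the map $\mathcal R$ has Lipschitz constant $O(\ep^{14})$. So $-L^{-1}\mathcal R$ is a contraction of this ball into itself. Its fixed point gives a classical solution of (\ref{S}), with $\Phi\ge0$. Since $\|\Delta v\|_\infty\le C\ep^{14}$, we also have $\|v\|_{C^1}\le C\ep^{14}$.

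It remains to count the nodal domains. On $[0,t_k]$ we have $|U|+|U'|\ge c/k$, by Lemma \ref{L1}(iv). For each $y$, the function $u(\cdot,y)$ differs from $U$ by $O(\ep r^d)=o(1/k)$ in $C^1[0,t_k]$. Hence its zeros in $(0,t_k]$ are exactly $k-1$ simple zeros, one near each of $z_1,\dots,z_{k-1}$. By the implicit function theorem they form $k-1$ disjoint graphs over $\Sigma$. Also $u>0$ on $\{x=t_k\}$.

Let $D=\{x>t_k\}$. It is connected, since it is obtained from $\Omega_\ep$ by removing a collar. On $D$ we have $\tilde u\ge0$, so $u^-=\min\{u,0\}$ satisfies $|u^-|\le\ep^{16}$. Moreover $u^-\in H_0^1(D)$. Testing the equation and using $\Phi\ge0$,
$$
c\ep^2\int_D|u^-|^2\le\int_D|\nabla u^-|^2\le\int_D|u^-|^p\le\ep^{16}\int_D|u^-|^2 .
$$
Thus $u^-=0$ on $D$, and $u>0$ there by the strong maximum principle.

Since $\Sigma$ is connected, the $k-1$ graphs divide $\Omega_\ep$ into $k-1$ shells and one inner region. These are the nodal domains of $u$. Scaling back to $\Omega$ completes the proof. \qed

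\noindent{\bf Proof of Corollary \ref{C1}:} Since $\sum_k|\mathcal E_k|<\infty$, almost every $\lambda>0$ belongs to only finitely many $\mathcal E_k$. Since $k^{N_0(p-3)-1}\to0$, Theorem \ref{T1} applies to such $\lambda$ for all large $k$. \qed

\noindent{\bf Proof of Theorem \ref{T2}:} Fix $k$ large in terms of $n$, $p$ and $\Omega$. Restrict the profile of Lemma \ref{L1} to $(z_{k-n},\infty)$, where it has $n$ nodal intervals, and put $\nu_0=V(z_{k-n})>0$. Define $q_s$ on this half-line, with $v$ and $\psi$ vanishing at $z_{k-n}$.

The proof of Lemma \ref{L4} uses one condition on each $I_j$ and a test potential that vanishes at every $z_j$. It therefore gives $q_s(v)\ge c\delta\|v\|_{H^1}^2$ on a subspace of codimension at most $n$. On the other hand, if $g$ equals a constant $g_j$ on each of the $n$ intervals, then Lemma \ref{L1} gives
$$
q_s(gU)\le\big(-c+Cs+C\delta n^2\log k\big)\sum g_j^2\le-\frac c2\sum g_j^2\qquad(0\le s\le s_k).
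$$
So Corollary \ref{gap} holds for the restricted profile.

Translate $z_{k-n}$ to the origin and replace the boundary condition in (\ref{S}) by $\Phi=\nu_0$. In Lemma \ref{L5} take $B_0=\nu_0$ on $\partial\Omega\setminus\Sigma$, so that $\tilde\Phi=\nu_0$ on $\partial\Omega_\ep$. In the fixed point argument take $\Phi=\nu_0+\delta\mathcal G(u^2)$, and replace $\tilde\Phi$ by $\tilde\Phi-\nu_0$ in the second term of $\mathcal R$. The rest of Section 3 and of the proof of Theorem \ref{T1} is unchanged.

For all large $\lambda$ outside a set of finite measure we obtain a solution with exactly $n$ nodal domains. After scaling, it solves $(SP_\omega)$ with $\omega=\nu_0\ep^{-2}$ and $\lambda\phi=\ep^{-2}(\Phi(\cdot/\ep)-\nu_0)$. \qed

\end{document}
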